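\documentclass[leqno,11pt]{scrartcl}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{The Trotter product formula on Banach spaces: optimal operator-norm rates without subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_1,\dots,A_m$ generate semigroups that are holomorphic and contractive in a sector, on a uniformly convex or uniformly smooth Banach space such as $L^p$, $1<p<\infty$. Suppose that their sum is a generator on the intersection of the domains, and that the same holds for the adjoints. We prove that the Trotter product formula converges in the operator norm at the optimal rate $1/n$. No generator has to be dominated by another. This carries the theorem of Ichinose, Tamura, Tamura and Zagrebnov from self-adjoint operators to Banach spaces. For non-autonomous problems in which all generators depend on time we obtain, in a class of spaces containing these $L^p$, the optimal rate $n^{-\beta}$, where $\beta\in(0,1]$ is the H\"older exponent in time. In an arbitrary Banach space we prove a dichotomy: the error is either $O(1/n)$ or eventually bounded away from zero. The second case occurs in a reflexive space.
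\end{abstract}

\noindent Primary 47D06, 34G10; Secondary 46B20, 65M15.

\tableofcontents

\section{Introduction}\label{sec:1}

Let $A_1,\dots,A_m$ be generators of strongly continuous semigroups $\{e^{-tA_j}\}_{t\ge0}$ on a complex Banach space $X$, and let $C=A_1+\dots+A_m$ be a generator as well. Put
\[
F(\tau):=e^{-\tau A_m}\cdots e^{-\tau A_1},\qquad
\cE_n:=\sup_{0\le t\le T}\|F(t/n)^n-e^{-tC}\|_{\cB(X)},
\]
where $T>0$ is fixed. For contraction semigroups, $F(t/n)^n$ converges strongly to $e^{-tC}$ \cite{Trotter}. An error bound that is uniform in the initial vector requires an estimate of $\cE_n$.

For non-negative self-adjoint operators on a Hilbert space this problem goes back to Rogava \cite{Rogava} and has a definitive answer. Ichinose and Tamura \cite{IT01} and Ichinose, Tamura, Tamura and Zagrebnov \cite{ITTZ} proved that $\cE_n=O(1/n)$ whenever $A_1+A_2$ is self-adjoint on $\dom(A_1)\cap\dom(A_2)$.

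The abstract results in Banach spaces are perturbative. Cachia and Zagrebnov \cite{CZ} assume that $A_1$ generates a holomorphic semigroup, that $\dom(A_1^*)\subset\dom(A_2^*)$, and that $A_2$ is \emph{subordinate}: $\dom(A_1^\alpha)\subset\dom(A_2)$ for some $\alpha\in(0,1)$. They obtain the rate $\ln(n)/n^{1-\alpha}$. Neidhardt, Stephan and Zagrebnov \cite{NSZ} treat the non-autonomous Cauchy problem for $A+B(t)$ under the same kind of subordination and obtain $n^{-(\beta-\alpha)}$, where $\beta>\alpha$ is a H\"older exponent in time. The survey \cite{Survey} asks whether these rates can be improved; see also \cite{Zag}. For non-autonomous problems, subordination is assumed even in the self-adjoint theory \cite{IT98,NSZH}.

In this paper we remove subordination and reach the optimal rates. We use the following two conditions on the domains.
\begin{itemize}
\item[(D)] $C=A_1+\dots+A_m$, with $\dom(C)=\bigcap_j\dom(A_j)$, is a generator.
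\item[(D$^*$)] $\dom(C^*)\subset\bigcap_j\dom(A_j^*)$.
\end{itemize}
For $0<\theta<\pi/2$ we write $A\in\cH(\theta)$ if $e^{-tA}$ extends holomorphically to $\Sigma_\theta=\{z\neq0:|\arg z|<\theta\}$ and $\|e^{-zA}\|\le1$ \emph{for all} $z\in\Sigma_\theta$. Every generator of a symmetric sub-Markovian semigroup belongs to such a class on $L^p$, $1<p<\infty$, with $\theta$ depending only on $p$ \cite[Chapter III]{Stein}.

\begin{thm}\label{thm:A}
Let $X$ or $X^*$ be uniformly convex, and let $A_1,\dots,A_m\in\cH(\theta)$ satisfy {\rm(D)} and {\rm(D$^*$)}. Then $\cE_n\le c/n$ for all $n\in\N$. If $0\in\varrho(C)$, the constant $c$ does not depend on $T$.
\end{thm}

For non-negative self-adjoint operators, (D) and (D$^*$) together say just that the sum is self-adjoint. So Theorem \ref{thm:A} contains the exponential product formula of \cite{ITTZ}.

Next we consider the non-autonomous Cauchy problem
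\begin{equation}\label{eq:CP}
\dot u(t)=-C(t)u(t),\quad u(s)=x,\qquad C(t)=A_1(t)+\dots+A_m(t),\qquad 0\le s<t\le T.
\end{equation}

\begin{assump}\label{ass}
There are constants $\theta$, $K$, $L$ and $\beta\in(0,1]$ such that for all $r,s,t\in[0,T]$:
\begin{itemize}
\item[(A1)] The operators $A_j(t)\in\cH(\theta)$ satisfy (D) and (D$^*$), $0\in\varrho(C(t))$, and
\[
\|A_j(t)C(t)^{-1}\|+\|A_j(t)^*(C(t)^*)^{-1}\|\le K .
\]
\item[(A2)] The domains of $C(t)$ and of $C(t)^*$ do not depend on $t$, and
\[
\|(C(t)-C(s))C(r)^{-1}\|+\|(C(t)^*-C(s)^*)(C(r)^*)^{-1}\|\le L|t-s|^\beta .
\]
\end{itemize}
The last condition is used only at the endpoint $\beta=1$.
\begin{itemize}
\item[(A3)] For some $\gamma>0$ the functions $A_j(t)C(t)^{-1}$, $A_j(t)^*(C(t)^*)^{-1}$ and $e^{-\tau A_j(t)}$ are $\gamma$-H\"older continuous in $t$ in the operator norm, uniformly in $\tau\in(0,T]$.
\end{itemize}
\end{assump}

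Under (A1) and (A2), problem \eqref{eq:CP} has a propagator $U(t,s)$. Put $\tau=(t-s)/n$ and $t_k=s+k\tau$, choose any points $r_k\in[t_{k-1},t_k]$, and define
\begin{equation}\label{eq:Un}
U_n(t,s):=F_n\cdots F_1,\qquad F_k:=e^{-\tau A_m(r_k)}\cdots e^{-\tau A_1(r_k)}.
\end{equation}
We call $X$ \emph{$q$-convex}, $2\le q<\infty$, if its modulus of convexity satisfies $\delta_X(\eps)\ge c\,\eps^q$ with $c>0$. The spaces $L^p$, $1<p<\infty$, are $\max\{2,p\}$-convex.

\begin{thm}\label{thm:B}
Let $X$ or $X^*$ be $q$-convex, and assume {\rm(A1)} and {\rm(A2)}. The following bounds hold uniformly in $0\le s<t\le T$, in $n\in\N$ and in the points $r_k$.
\begin{itemize}
\item[\rm(i)] We have
\[
\|U_n(t,s)-U(t,s)\|\le c\,\Big(\frac{t-s}{n}\Big)^{\beta}+c\,\frac{\ln^q(n+1)}{n}.
\]
In particular, the error is $O(n^{-\beta})$ if $\beta<1$.
\item[\rm(ii)] If $\beta=1$ and {\rm(A3)} holds, then $\|U_n(t,s)-U(t,s)\|\le c/n$.
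\end{itemize}
\end{thm}

In part (i) only the sum $C(\cdot)$ has to be regular in time. The individual summands need not even be measurable. To our knowledge Theorem \ref{thm:B} is new also for self-adjoint operators on a Hilbert space.

The proof of Theorem \ref{thm:A} rests on a principle valid in every Banach space: under (D) and (D$^*$), operator-norm convergence forces the optimal rate.

\begin{thm}\label{thm:C}
Let $X$ be any Banach space. Let the generators $A_1,\dots,A_m$ satisfy {\rm(D)} and {\rm(D$^*$)}, and let $e^{-tC}$ be holomorphic. Then
\[
\text{either}\quad \cE_n=O(1/n)\qquad\text{or}\quad \liminf_{n\to\infty}\cE_n>0 .
\]
For $m=2$ the first alternative holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] $e^{-tA_1}$ is holomorphic and $A_2$ is $A_1$-bounded with relative bound zero;
\item[\rm(b)] $A_1,A_2\in\cH(\theta)$ and $\dom(A_1)\subset\dom(A_2)$.
\end{itemize}
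\end{thm}

The last two theorems show what happens when (D$^*$), or the geometric hypothesis, is dropped from Theorem \ref{thm:A}.

\begin{thm}\label{thm:D}
Let $X^*$ be $q$-convex and let $A_1,\dots,A_m\in\cH(\theta)$ satisfy {\rm(D)}. Then $\cE_n=O(n^{-1/q})$. For every $q\ge2$ this rate is attained by an example in $\ell^p$, where $1/p+1/q=1$.
\end{thm}

\begin{thm}\label{thm:E}
There are a separable reflexive Banach space and generators $A_1,A_2\in\cH(\pi/6)$ on it which satisfy {\rm(D)} and {\rm(D$^*$)} and for which $\|F(t/n)^n-e^{-tC}\|\ge1$ for all $t>0$ and $n\in\N$.
\end{thm}

We add some comments on earlier work. The hypotheses of Theorem \ref{thm:B} do not contain those of \cite{NSZ}. That paper admits any separable Banach space, non-holomorphic perturbations (for these see Remark \ref{rem:nonhol}) and a weaker H\"older condition, but it requires subordination and loses $\alpha$ in the exponent. Accretive, relatively small perturbations of self-adjoint operators are treated in \cite{CNZ}. Operator-norm bounds in $L^p$ for Schr\"odinger operators with regular potentials were obtained by probabilistic methods in \cite{ITak}. For error bounds that depend on the initial vector see \cite{Batkai}.

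Several ingredients of the proofs have precedents. The comparison of resolvents follows \cite{IT01,ITTZ}, and Lemma \ref{lem:fact} is a factorised form of the two-sided one-step estimates of \cite{CZ}. Lemma \ref{lem:convex} adapts to holomorphic semigroups an idea from the theory of alternating projections \cite{Halperin,BR,BL,BS}: if a product almost preserves the norm of a vector, then each factor almost fixes that vector. The passage from a qualitative to a sharp estimate in Proposition \ref{prop:boot} was suggested by the compactness method in homogenisation \cite{AL}. The decomposition \eqref{eq:mid} is a standard device in error estimates for non-smooth data \cite{Thomee}.

The plan is as follows. \S\ref{sec:2} collects known facts and \S\ref{sec:3} contains the lemmata on a single Trotter step. The autonomous error bounds are proved in \S\ref{sec:4} and the non-autonomous ones in \S\ref{sec:5}. Optimality and Theorem \ref{thm:E} are the subject of \S\ref{sec:6}. In \S\ref{sec:7} we apply the results to diffusion equations. The Appendix supplies a regularity estimate.

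\section{Background from semigroup theory}\label{sec:2}

The letter $c$ denotes constants that may change from line to line. They do not depend on $n$, on the step $\tau$, on spectral parameters, on the times $s,t,r_k$ or on the vectors involved.

\subsection{Holomorphic semigroups}\label{sec:2.1}

If $A_1,\dots,A_m\in\cH(\theta)$ satisfy (D), then $C\in\cH(\theta)$. Indeed, the functions $F(z/n)^n$ are holomorphic and contractive on $\Sigma_\theta$. They converge strongly to $e^{-zC}$ for $z>0$ by Chernoff's theorem \cite[Section III.5]{EN}, so Vitali's theorem applies.

Replacing each $A_j$ by $A_j+\nu$, $\nu>0$, multiplies $F(t/n)^n-e^{-tC}$ by $e^{-m\nu t}$ and preserves our hypotheses. \emph{We therefore assume from now on that {\rm(D)} holds, that the semigroups $e^{-tA_j}$ are bounded, that $e^{-tC}$ is bounded holomorphic and that $0\in\varrho(C)$.} Then
\[
M:=\sup_{\re\lambda\ge0}\|C(\lambda+C)^{-1}\|<\infty .
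\]
If $C\in\cH(\theta)$, then $M$ is bounded in terms of $\theta$. By the closed graph theorem $R_j:=A_jC^{-1}$ is bounded. Under (D$^*$) so is $A_j^*(C^*)^{-1}$, and hence $C^{-1}A_j$ has a bounded closure $L_j$ with $L_j^*=A_j^*(C^*)^{-1}$. We have $\sum_jR_j=\sum_jL_j=I$.

If $X$ is reflexive, then the class $\cH(\theta)$ and the pair of conditions (D), (D$^*$) pass to the adjoints, and $F(\tau)^*$ is the Trotter step of $A_m^*,\dots,A_1^*$. This applies whenever $X$ or $X^*$ is uniformly convex.

For $\tau>0$ put
\[
J:=(I+\tau C)^{-1},\qquad H:=I-J=\tau CJ,\qquad\text{so that}\quad \|H\|\le M,\quad H^{-1}=I+(\tau C)^{-1}.
\]
One may think of $Hy$ as the part of $y$ that is not resolved by the time step $\tau$. For $|\zeta|\ge1$ the number $\lambda=(1-\zeta^{-1})/\tau$ has non-negative real part, and $\zeta-J=\zeta\tau(\lambda+C)J$. Hence $\zeta-J$ is invertible, and $Q_\zeta:=H(\zeta-J)^{-1}=\zeta^{-1}C(\lambda+C)^{-1}$ satisfies
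\begin{equation}\label{eq:Q}
\|Q_\zeta\|\le M/|\zeta|,\qquad (\zeta-1)(\zeta-J)^{-1}=I-Q_\zeta .
\end{equation}
We use the classical error bound for the implicit Euler scheme \cite[Chapter 9]{Thomee}:
\begin{equation}\label{eq:euler}
\|J^n-e^{-n\tau C}\|\le c/n,\qquad \tau>0,\ n\in\N .
\end{equation}

\subsection{Parabolic propagators}\label{sec:2.2}

Assume (A1) and (A2). Then the $C(t)$ have a common dense domain, $\|(\lambda+C(t))^{-1}\|\le c/(1+|\lambda|)$ for $\re\lambda\ge0$, and $C(\cdot)$ is H\"older continuous in the sense of (A2). By the Sobolevskii--Tanabe theorem \cite[Theorem 5.6.1]{Pazy} there is a unique bounded, strongly continuous propagator with the following properties. For $t>s$ it maps $X$ into $\dom(C(0))$ and satisfies $\partial_tU(t,s)=-C(t)U(t,s)$ strongly; on $\dom(C(0))$ it satisfies $\partial_sU(t,s)=U(t,s)C(s)$; and
\begin{equation}\label{eq:ST}
\|C(r)U(t,s)\|\le \frac{c}{t-s},\qquad \|C(r)U(t,s)C(r')^{-1}\|\le c\qquad (r,r'\in[0,T]).
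\end{equation}
Let $X$ be reflexive. Then (A1)--(A3) pass to the \emph{dual problem}, with generators $A_j(T-t)^*$ and propagator $\widetilde U$. The function $r\mapsto\langle U(r,s)x,\widetilde U(T-r,T-t)\xi\rangle$ has derivative zero on $(s,t)$, so $\widetilde U(T-s,T-t)=U(t,s)^*$. Hence also
\begin{equation}\label{eq:STdual}
\|U(t,s)C(r)x\|\le \frac{c}{t-s}\,\|x\|,\qquad x\in\dom(C(0)).
\end{equation}

\section{Technical lemmata}\label{sec:3}

In this section $\tau>0$ is fixed, $F=F(\tau)$ and $S:=I-F$.

\subsection{Factorisation of one step}

Define
\[
T_j:=e^{-\tau A_j},\qquad \Phi_j:=\int_0^1e^{-\sigma\tau A_j}\,d\sigma,\qquad
\Psi_j:=\int_0^1(1-\sigma)e^{-\sigma\tau A_j}\,d\sigma .
\]
Then $I-T_j=\tau A_j\Phi_j$ and $I-\Phi_j=\tau A_j\Psi_j$. Telescoping $I-F$ in the two possible directions gives
\begin{equation}\label{eq:S1}
S=\sum_j(I-T_j)T_{j-1}\cdots T_1,\qquad
S(\tau C)^{-1}=\sum_jT_m\cdots T_{j+1}\Phi_jR_j .
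\end{equation}
Since $\sum_jR_j=I$, one more telescoping gives
\begin{equation}\label{eq:S2}
I-S(\tau C)^{-1}=\sum_j\Big[(I-\Phi_j)+\sum_{i>j}(I-T_i)T_{i-1}\cdots T_{j+1}\Phi_j\Big]R_j .
\end{equation}
These identities do not use (D$^*$).

\begin{lem}\label{lem:fact}
Assume {\rm(D$^*$)}. Then $F=J-HGH$, where $G$ is a non-commutative polynomial, depending only on $m$, in the operators $T_j,\Phi_j,\Psi_j,L_j,R_j$. In particular $\|G\|\le g$ for a constant $g\ge1$ independent of $\tau$.
\end{lem}

\begin{proof}
Since $J-F=S-H$, the identity holds with
\[
G=H^{-1}(S-H)H^{-1}=-F+S(\tau C)^{-1}+(\tau C)^{-1}S-(\tau C)^{-1}\big(I-S(\tau C)^{-1}\big).
\]
Insert \eqref{eq:S1} and \eqref{eq:S2}, and use $(\tau C)^{-1}(I-T_j)=L_j\Phi_j$ and $(\tau C)^{-1}(I-\Phi_j)=L_j\Psi_j$.
\end{proof}

\subsection{Resolvent estimates}

\begin{lem}\label{lem:powers}
Let the spectrum of $F$ lie in the closed unit disc, let $0<\sigma\le1$, and suppose that
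\[
\|(\zeta-F)^{-1}-(\zeta-J)^{-1}\|\le b\,|\zeta-1|^{\sigma-1},\qquad 1<|\zeta|\le2 .
\]
Then $\|F^n-e^{-n\tau C}\|\le c\,n^{-\sigma}$ for $n\in\N$, where $c$ depends only on $b$ and $M$.
\end{lem}

\begin{proof}
By \eqref{eq:Q} and the hypothesis, both resolvents are bounded by $c/|\zeta-1|$ in this annulus. So the difference of their cubes is bounded by $c|\zeta-1|^{\sigma-3}$. Cauchy's formula gives
\[
\binom{n+2}{2}(F^n-J^n)=\frac1{2\pi i}\oint_{|\zeta|=1+1/n}\zeta^{n+2}\big((\zeta-F)^{-3}-(\zeta-J)^{-3}\big)\,d\zeta .
\]
On the contour $|\zeta-1|$ is comparable to $n^{-1}+|\arg\zeta|$. Thus the integral is at most $c\,n^{2-\sigma}$ in norm, and \eqref{eq:euler} finishes the proof.
\end{proof}

In the next proposition the size of $K_0$ affects only the constant and not the rate. This is why qualitative information will be enough.

\begin{prop}\label{prop:boot}
Assume {\rm(D$^*$)} and put $\eps_0:=1/(2Mg)$. Suppose that for some $K_0$
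\begin{equation}\label{eq:E}
\|Hy\|\le\eps_0\|y\|+K_0\|(\zeta-F)y\|,\qquad y\in X,\ |\zeta|\ge1 .
\end{equation}
Then $\zeta-F$ is invertible for $|\zeta|\ge1$, and
\begin{equation}\label{eq:res}
\sup_{|\zeta|\ge1}\|(\zeta-F)^{-1}-(\zeta-J)^{-1}\|\le c,\qquad \|F^n-e^{-n\tau C}\|\le \frac cn\quad(n\in\N),
\end{equation}
where $c$ depends only on $M$, $g$ and $K_0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:fact}, $\zeta-F=(\zeta-J)Z_\zeta$ with $Z_\zeta:=I+Q_\zeta GH$. From \eqref{eq:Q}, \eqref{eq:E} and $\|\zeta-J\|\le(2+M)|\zeta|$ we get
\[
\|y\|\le\|Z_\zeta y\|+\frac{Mg}{|\zeta|}\|Hy\|
\le\frac12\|y\|+\big(1+Mg(2+M)K_0\big)\|Z_\zeta y\| .
\]
So the operators $Z_\zeta$ are bounded below uniformly on the connected set $|\zeta|\ge1$. They depend continuously on $\zeta$ and tend to $I$ at infinity. By the method of continuity they are all invertible, and $\|Z_\zeta^{-1}\|\le c$. Now
\begin{equation}\label{eq:diff}
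(\zeta-F)^{-1}-(\zeta-J)^{-1}=(Z_\zeta^{-1}-I)(\zeta-J)^{-1}=-Z_\zeta^{-1}Q_\zeta GQ_\zeta .
\end{equation}
This proves the first bound. The second follows from Lemma \ref{lem:powers} with $\sigma=1$.
\end{proof}

\subsection{Uniform convexity}

The modulus of convexity of $X$ is
\[
\delta_X(\eps)=\inf\big\{1-\tfrac12\|x+y\|:\ \|x\|,\|y\|\le1,\ \|x-y\|\ge\eps\big\},\qquad 0\le\eps\le2 .
\]
We measure how far the individual semigroups move a vector by
\[
\omega(y):=\sum_{j=1}^m\ \sup_{0\le\sigma\le\tau}\|y-e^{-\sigma A_j}y\| .
\]

\begin{lem}\label{lem:convex}
Let $A_1,\dots,A_m\in\cH(\theta)$. If $X$ is uniformly convex, then for every $\eps>0$ there is $K_\eps$ such that
\begin{equation}\label{eq:uc}
\omega(y)\le\eps\|y\|+K_\eps\big(\|y\|-\|Fy\|\big),\qquad y\in X .
\end{equation}
If $X$ is $q$-convex, then
\begin{equation}\label{eq:qc}
\omega(y)^q\le c\,\|y\|^{q-1}\big(\|y\|-\|Fy\|\big),\qquad y\in X .
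\end{equation}
Apart from $\eps$, the constants depend only on $m$, $\theta$ and $X$.
\end{lem}

\begin{proof}
Let $A\in\cH(\theta)$, $\|x\|\le1$ and $\sigma>0$. Choose $\xi\in X^*$ with $\|\xi\|=1$ and $\langle e^{-\sigma A}x,\xi\rangle=\|e^{-\sigma A}x\|$. The function $h(z)=1-\re\langle e^{-zA}x,\xi\rangle$ is harmonic and non-negative on $\Sigma_\theta$. By Harnack's inequality and scaling, $h(2\sigma)\le\kappa h(\sigma)$ with $\kappa=\kappa(\theta)\ge1$. Since
\[
\|x+e^{-\sigma A}x\|\ge\re\langle e^{-\sigma A}(x+e^{-\sigma A}x),\xi\rangle=2-h(\sigma)-h(2\sigma),
\]
it follows that
\begin{equation}\label{eq:harnack}
1-\tfrac12\|x+e^{-\sigma A}x\|\le\kappa\big(1-\|e^{-\sigma A}x\|\big).
\end{equation}

We claim that for $\|y\|=1$
\begin{equation}\label{eq:delta}
\delta_X\Big(\frac{\omega(y)}{2m^2}\Big)\le\kappa\big(1-\|Fy\|\big).
\end{equation}
Suppose not. Then $\eta:=\omega(y)/(2m^2)>0$. Put $y_0=y$ and $y_j=T_jy_{j-1}$. For $0<\sigma\le\tau$ we have $\|e^{-\sigma A_j}y_{j-1}\|\ge\|Fy\|$. So \eqref{eq:harnack} and the definition of $\delta_X(\eta)$ give $\|y_{j-1}-e^{-\sigma A_j}y_{j-1}\|<\eta$. Consequently $\|y-y_{j-1}\|\le(j-1)\eta$ and $\|y-e^{-\sigma A_j}y\|\le(2j-1)\eta$. Summing over $j$ we find $\omega(y)\le m^2\eta=\omega(y)/2$, a contradiction.

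By homogeneity, \eqref{eq:delta} implies \eqref{eq:qc}. It also implies \eqref{eq:uc}: if $\|y\|=1$ and $\omega(y)>\eps$, then $\omega(y)\le2m\le2m\kappa(1-\|Fy\|)/\delta_X(\eps/(2m^2))$.
\end{proof}

\begin{lem}\label{lem:H}
Under {\rm(D$^*$)} we have $\|Hy\|\le c\,\omega(y)$ for all $y\in X$.
\end{lem}

\begin{proof}
We have $\sum_jL_j=I$ and $HL_j\Phi_j=H(\tau C)^{-1}(I-T_j)=J(I-T_j)$. Therefore
\[
Hy=\sum_j\big(HL_j(I-\Phi_j)y+J(I-T_j)y\big),
\]
and each term is bounded by $c\,\omega(y)$.
\end{proof}

\section{Operator-norm convergence for semigroups}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $X$ be uniformly convex. For $|\zeta|\ge1$ we have
\begin{equation}\label{eq:triv}
\|y\|-\|Fy\|\le\|(\zeta-F)y\| .
\end{equation}
Hence Lemma \ref{lem:H} and \eqref{eq:uc} yield \eqref{eq:E}, with $K_0$ independent of $\tau>0$. Proposition \ref{prop:boot} gives \eqref{eq:res} for all $\tau>0$. If $X^*$ is uniformly convex, the same argument proves \eqref{eq:res} for the adjoints, which is equivalent. In both cases the constant in \eqref{eq:res} depends only on $m$, $\theta$, $X$ and a bound for $\|L_j\|$ and $\|R_j\|$.
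\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first note that \eqref{eq:E} follows from the condition
\begin{equation}\label{eq:AR}
\|HF^N\|\le\eps_0,
\end{equation}
with $K_0$ depending on $N$ but not on $\tau$. To see this, apply $H$ to the identity
\[
y=\zeta^{-N}F^Ny+\sum_{k=0}^{N-1}\zeta^{-k-1}F^k(\zeta-F)y .
\]
So $\cE_n=O(1/n)$ as soon as \eqref{eq:AR} holds for one $N$ and all sufficiently small $\tau$. For $\tau\le T/N$ we have
\[
\|HF^N\|\le M\cE_N+\|J\|\,\|\tau Ce^{-N\tau C}\|\le M\cE_N+c/N .
\]
If $\liminf\cE_n=0$, the right-hand side is at most $\eps_0$ for some $N$. This proves the dichotomy.

In cases (a) and (b) we have $\dom(C)=\dom(A_1)$. After a shift, $A_1$ is invertible and $e^{-tA_1}$ is bounded holomorphic.

(a) Since $\|\tau A_1T_1\|\le c$ and the relative bound is zero, $\|F-T_1\|=\|\Phi_2\,\tau A_2T_1\|\to0$ as $\tau\to0$. So $\|F^N-T_1^N\|\to0$ for each fixed $N$. Moreover
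\[
\|HT_1^N\|\le\|J\|\,\|CA_1^{-1}\|\,\|\tau A_1e^{-N\tau A_1}\|\le c/N .
\]
Choosing first $N$ large and then $\tau$ small, we obtain \eqref{eq:AR}.

(b) Let $\widetilde H=\tau A_1(I+\tau A_1)^{-1}$. For the single operator $A_1$, that is for $m=1$, condition \eqref{eq:AR} holds with one $N$ for all $\tau$. So \eqref{eq:res} and \eqref{eq:Q} give $\|\widetilde H(\zeta-T_1)^{-1}\|\le c$ for $|\zeta|\ge1$. Consider the holomorphic family of contractions $F_w=e^{-w\tau A_2}T_1$, $w\in\Sigma_\theta$. Because $\tau A_1T_1=(I+\tau A_1)T_1\widetilde H$, we have
\[
\|(F_w-T_1)y\|\le|w|\,\|\tau A_2T_1y\|\le c\,|w|\,\|\widetilde Hy\| .
\]
A Neumann series now gives $\|\widetilde H(\zeta-F_w)^{-1}\|\le c$ for $|\zeta|\ge1$ and $|w|<w_0$, with $w_0\in(0,1)$ independent of $\tau$. If $0<\eta<1$ and $|\zeta|\ge1+\eta$, the same norm is at most $c/\eta$ on all of $\Sigma_\theta$. Fix a closed disc in $\Sigma_\theta\cap\{|w|<w_0\}$, and apply the two-constants theorem on its complement in $\Sigma_\theta$ at the point $w=1$. We obtain $\sigma>0$, independent of $\tau$, $\zeta$ and $\eta$, such that
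\[
\|\widetilde H(\zeta-F)^{-1}\|\le c\,\eta^{\sigma-1},\qquad|\zeta|\ge1+\eta .
\]
Given $|\zeta|\ge1$, use this at the point $\zeta+\eta\zeta/|\zeta|$. The result is
\[
\|\widetilde Hy\|\le c\,\eta^\sigma\|y\|+c\,\eta^{\sigma-1}\|(\zeta-F)y\| .
\]
Since $H\widetilde H^{-1}=H+JCA_1^{-1}$ is uniformly bounded, a small $\eta$ gives \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of the error bound in Theorem \ref{thm:D}]
We have $J-F=G'H$ with $G'=S-(I-S(\tau C)^{-1})$. By \eqref{eq:S1} and \eqref{eq:S2}, $G'$ is a finite sum of terms $(I-T_j)B$ and $(I-\Phi_j)B$ with uniformly bounded operators $B$. Applying \eqref{eq:qc} and \eqref{eq:triv} in $X^*$, we get
\[
\|(G')^*\xi\|\le c\,\|\xi\|^{1-1/q}\|(\zeta-F)^*\xi\|^{1/q},\qquad \xi\in X^*,\ |\zeta|\ge1 .
\]
Let $1<|\zeta|\le2$ and $R=(\zeta-F)^{-1}$, which exists because $F$ is a contraction. The last inequality gives $\|RG'\|\le c\|R\|^{1-1/q}$. Since $(\zeta-J)^{-1}-R=RG'Q_\zeta$, we conclude that
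\[
\|R-(\zeta-J)^{-1}\|\le c\,\|R\|^{1-1/q}.
\]
Young's inequality now gives $\|R\|\le2\|(\zeta-J)^{-1}\|+c\le c/|\zeta-1|$. Inserting this bound on the right, we can apply Lemma \ref{lem:powers} with $\sigma=1/q$.
\end{proof}

The example announced in Theorem \ref{thm:D} is given in \S\ref{sec:6.1}.

\section{Operator-norm convergence for propagators}\label{sec:5}

In this section $X$ or $X^*$ is $q$-convex, and (A1) and (A2) hold. We fix $s<t$ and $n$, keep the notation of \eqref{eq:Un}, and put $C_k=C(r_k)$ and
\[
F_{l,k}=F_l\cdots F_{k+1},\qquad V_{l,k}=U(t_l,t_k),\qquad D_{l,k}=F_{l,k}-V_{l,k}\qquad(0\le k\le l\le n),
\]
with $F_{k,k}=I$. We write $J(r),H(r),S(r),G(r)$ for the operators of \S\ref{sec:2.1} and \S\ref{sec:3} built from the $A_j(r)$, and we set $H:=H(0)$. By (A2), the operator $H(r)H(r')^{-1}=H(r)+J(r)C(r)C(r')^{-1}$ is uniformly bounded. The same holds for the dual problem, so
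\begin{equation}\label{eq:comp}
\|H(r)H(r')^{-1}\|+\|H(r')^{-1}H(r)\|\le c .
\end{equation}
By \eqref{eq:ST} and \eqref{eq:STdual},
\begin{equation}\label{eq:smooth}
\|HV_{l,k}\|+\|V_{l,k}H\|\le\frac{c}{l-k+1}.
\end{equation}

\subsection{The H\"older case}

\begin{lem}\label{lem:step}
We have $F_k-V_{k,k-1}=HG_kH-\Theta_k$, where
\[
\|G_k\|\le c,\qquad \|\Theta_kH^{-1}\|+\|H^{-1}\Theta_k\|\le c\,\tau^\beta .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:fact} to $F_k$ and, with $m=1$, to $e^{-\tau C_k}$. Together with \eqref{eq:comp} this gives $F_k-e^{-\tau C_k}=HG_kH$ with $\|G_k\|\le c$. The remainder is the strong integral
\[
\Theta_k:=V_{k,k-1}-e^{-\tau C_k}=\int_{t_{k-1}}^{t_k}e^{-(t_k-r)C_k}\,(C_k-C(r))\,U(r,t_{k-1})\,dr .
\]
By (A2), both $(C_k-C(r))C_k^{-1}$ and the closure of $C_k^{-1}(C_k-C(r))$ have norm at most $L\tau^\beta$. On the first half of the interval we use $\|C_ke^{-(t_k-r)C_k}\|\le c/\tau$, and on the second half $\|C_kU(r,t_{k-1})\|\le c/\tau$. This gives $\|\Theta_k\|\le c\tau^\beta$.

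After multiplication by $C_k^{-1}$ on the left, the integrand is bounded by $c\tau^\beta$. By \eqref{eq:ST} the same is true after multiplication on the right. As $H(r_k)^{-1}=I+(\tau C_k)^{-1}$, the claim follows from \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\,{\rm(i)}]
The adjoint of $U_n(t,s)$ is a product of the form \eqref{eq:Un} for the dual problem. So we may assume that $X$ is $q$-convex. Let $\|x\|=1$ and put
\[
u_k=F_{k,0}x,\qquad v_k=V_{k,0}x,\qquad e_k=u_k-v_k .
\]

\emph{Step 1: three inequalities.} We have $e_k=F_ke_{k-1}+(F_k-V_{k,k-1})v_{k-1}$. By Lemma \ref{lem:step} and \eqref{eq:smooth}, there is $c_1\ge1$ such that
\begin{equation}\label{eq:a}
\|e_k\|\le\|F_ke_{k-1}\|+c_1/k,\qquad \|e_k\|\le c_1\qquad(1\le k\le n).
\end{equation}
By \eqref{eq:qc}, Lemma \ref{lem:H} and \eqref{eq:comp},
\begin{equation}\label{eq:b}
\|Hy\|^q\le c\,\|y\|^{q-1}\big(\|y\|-\|F_ky\|\big),\qquad y\in X .
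\end{equation}
Finally, $e_i=\sum_{k=1}^iV_{i,k}(HG_kH-\Theta_k)u_{k-1}$. In the terms containing $\Theta_k$ we write $u_{k-1}=v_{k-1}+e_{k-1}$ and note that
\[
\|V_{i,k}\Theta_kv_{k-1}\|\le c\,\tau^\beta\min\Big\{\frac1k,\frac1{i-k+1}\Big\}\le \frac{c\,\tau^\beta}{i}.
\]
Put $b_k:=\|Hu_{k-1}\|+\tau^\beta\|e_{k-1}\|$ for $1\le k\le n$ and $b_k:=0$ for $k\le0$. Then \eqref{eq:smooth} gives
\begin{equation}\label{eq:c}
\|e_i\|\le c\,\tau^\beta+c\sum_{j\ge1}\frac{b_{i-j+1}}{j}.
\end{equation}

\emph{Step 2: averages over windows.} Let $\Lambda:=\max_{1\le k\le n}k\|e_k\|$, attained at $k=l$. It suffices to prove
\begin{equation}\label{eq:goal}
\Lambda\le c\,\big(n\tau^\beta+\ln^q(n+1)\big).
\end{equation}
We may assume $\Lambda\ge4c_1$. Put $N=\lfloor\Lambda/(4c_1)\rfloor$. Then $4c_1N\le\Lambda\le8c_1N$, and $N\le l/4$ because $\Lambda\le c_1l$. We claim that
\begin{equation}\label{eq:window}
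\frac1N\sum_{i-N<k\le i}b_k\le\frac ci\big(\Lambda^{1-1/q}+\tau^\beta\Lambda\big),\qquad1\le i\le n .
\end{equation}

Let first $i\le2N$. With $y=u_{k-1}$, inequality \eqref{eq:b} telescopes to $\sum_{k=1}^n\|Hu_{k-1}\|^q\le c$. By H\"older's inequality the terms $\|Hu_{k-1}\|$ contribute at most $cN^{-1/q}\le c\Lambda^{1-1/q}/i$ to the average. Also $\|e_{k-1}\|\le c_1\le\Lambda/i$.

Now let $i>2N$. For $i-N<k\le i$ we have $k-1>i/2$, so $\|e_{k-1}\|\le2\Lambda/i$ and $\|Hv_{k-1}\|\le c/i$. By \eqref{eq:b} and \eqref{eq:a},
\[
\sum_{i-N<k\le i}\|He_{k-1}\|^q
\le c\Big(\frac\Lambda i\Big)^{q-1}\sum_{i-N<k\le i}\Big(\|e_{k-1}\|-\|e_k\|+\frac{c_1}k\Big)
\le c\Big(\frac\Lambda i\Big)^q .
\]
So the average of $\|He_{k-1}\|$ is at most $cN^{-1/q}\Lambda/i\le c\Lambda^{1-1/q}/i$. This proves \eqref{eq:window}.

\emph{Step 3: absorption.} For $l-N<i\le l$, iteration of \eqref{eq:a} gives
\[
\frac\Lambda l=\|e_l\|\le\|e_i\|+\frac{2c_1N}{l}\le\|e_i\|+\frac{\Lambda}{2l}.
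\]
Average \eqref{eq:c} over these $i$ and use \eqref{eq:window}:
\[
\frac{\Lambda}{2l}\le c\,\tau^\beta+c\,\big(\Lambda^{1-1/q}+\tau^\beta\Lambda\big)\sum_{j=1}^l\frac1{j(l-j+1)} .
\]
The sum is at most $c\ln(n+1)/l$. Thus
\[
\Lambda\le c\,n\tau^\beta+c\ln(n+1)\,\Lambda^{1-1/q}+c\,(T/n)^\beta\ln(n+1)\,\Lambda .
\]
The last term is at most $\Lambda/4$ once $n$ exceeds a fixed $n_0$. By Young's inequality the middle term is at most $\Lambda/4+c\ln^q(n+1)$. This proves \eqref{eq:goal} for $n>n_0$. For $n\le n_0$ it follows from $\Lambda\le c_1n_0$.
\end{proof}

\subsection{The Lipschitz case}

We remove the logarithm by combining part (i) with the resolvent bound \eqref{eq:res} at $\zeta=1$.

\begin{proof}[Proof of Theorem \ref{thm:B}\,{\rm(ii)}]
We may assume $\gamma\le1/2$ and $n\ge2$. Part (i), applied on $[t_k,t_l]$, gives
\begin{equation}\label{eq:rough}
\|D_{l,k}\|\le\frac{c\,\ln^q(n+1)}{l-k},\qquad k<l .
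\end{equation}
For $p=\lfloor n/2\rfloor$ write
\begin{equation}\label{eq:mid}
D_{n,0}=D_{n,p}V_{p,0}+V_{n,p}D_{p,0}+D_{n,p}D_{p,0}.
\end{equation}
The third term is $O(1/n)$ by \eqref{eq:rough}. The adjoint of the second term has the form of the first one for the dual problem, with $n-p$ in place of $p$. So it suffices to show that $\|D_{n,p}V_{p,0}x\|\le c/n$ whenever $n/3\le p<n$ and $\|x\|=1$.

\emph{Step 1: the operator $W$.} By \eqref{eq:res} and \eqref{eq:diff} at $\zeta=1$, the operators
\[
W(r):=S(r)^{-1}-H(r)^{-1}=-\big(I+G(r)H(r)\big)^{-1}G(r)
\]
are uniformly bounded. So are the operators $(I+G(r)H(r))^{-1}=I+W(r)H(r)$. By Lemma \ref{lem:fact} and (A3), $G(\cdot)$ is $\gamma$-H\"older continuous uniformly in $\tau$. The same is true of $H(\cdot)$, since $H(r)-H(r')=J(r)(C(r)-C(r'))C(r')^{-1}H(r')$. Hence
\begin{equation}\label{eq:W}
\|W(r)\|\le c,\qquad\|W(r)-W(r')\|\le c\,|r-r'|^\gamma .
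\end{equation}

\emph{Step 2: the local error.} Put $h=t-s$, $v(r)=U(r,s)x$, $v_k=v(t_k)$ and $f(r)=C(r)v(r)=-\dot v(r)$. By \eqref{eq:ST} and Lemma \ref{lem:app},
\begin{equation}\label{eq:f}
\|f(r)\|\le\frac ch,\qquad\|f(r)-f(r')\|\le\frac ch\Big(\frac{|r-r'|}h\Big)^{1/2},\qquad r,r'\in[s+h/3,t].
\end{equation}
For $p<k\le n$ define
\[
\bar v_k=\frac1\tau\int_{t_{k-1}}^{t_k}v(r)\,dr,\qquad w_k=\tau C_k\bar v_k,\qquad
\rho_k=\int_{t_{k-1}}^{t_k}(C(r)-C_k)v(r)\,dr .
\]
Then $\|\rho_k\|\le c\tau^2/h\le c/n^2$, and
\[
w_k+\rho_k=v_{k-1}-v_k=\int_0^\tau f(t_{k-1}+\sigma)\,d\sigma,\qquad
v_{k-1}-\bar v_k=\int_0^\tau\Big(1-\frac\sigma\tau\Big)f(t_{k-1}+\sigma)\,d\sigma .
\]
Since $(I-F_k)^{-1}=I+(\tau C_k)^{-1}+W(r_k)$, we obtain
\[
F_kv_{k-1}-v_k=(I-F_k)g_k+\rho_k,\qquad g_k:=(I+W(r_k))w_k+\bar v_k-v_{k-1}.
\]
The two integral formulae, the bound for $\rho_k$, \eqref{eq:W} and \eqref{eq:f} show that
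\begin{equation}\label{eq:g}
\|g_k\|\le\frac cn,\qquad\|g_k-g_l\|\le\frac cn\Big(\frac{|k-l|}n\Big)^\gamma,\qquad p<k,l\le n .
\end{equation}

\emph{Step 3: summation.} We have $D_{n,p}v_p=\sum_{k=p+1}^nF_{n,k}(F_kv_{k-1}-v_k)$ and $F_{n,k}(I-F_k)=F_{n,k}-F_{n,k-1}$. Therefore
\[
D_{n,p}v_p=\sum_{k=p+1}^nF_{n,k}\rho_k+\sum_{k=p+1}^n(V_{n,k}-V_{n,k-1})g_k+\sum_{k=p+1}^n(D_{n,k}-D_{n,k-1})g_k .
\]
The first sum is $O(1/n)$. By \eqref{eq:STdual}, $\|V_{n,k}-V_{n,k-1}\|\le c/(n-k+1)$. Writing $g_k=g_n+(g_k-g_n)$, we bound the second sum by
\[
\|(I-V_{n,p})g_n\|+\frac cn\sum_{k=p+1}^n\frac1{n-k+1}\Big(\frac{n-k}n\Big)^\gamma\le\frac cn .
\]
Summation by parts turns the third sum into
\[
-D_{n,p}g_{p+1}+\sum_{k=p+1}^{n-1}D_{n,k}(g_k-g_{k+1}).
\]
By \eqref{eq:rough} and \eqref{eq:g}, its norm is at most $c/n+c\,n^{-1-\gamma}\ln^{q+1}(n+1)\le c/n$.
\end{proof}

\begin{rem}\label{rem:nonhol}
A relatively bounded second factor need not be holomorphic. Let $m=2$, let $A_1\in\cH(\theta)$ be invertible, and let $A_2$ generate a contraction semigroup. Suppose that $M$ and $\|CA_1^{-1}\|$ are finite, uniformly in time. With the other hypotheses unchanged, Theorem \ref{thm:A} remains true for uniformly convex $X$, and Theorem \ref{thm:B} for $q$-convex $X$. Indeed, apart from the bound on $M$, the class $\cH(\theta)$ was used only to control $\|Hy\|$ by $\|y\|-\|Fy\|$. Here this follows from Lemma \ref{lem:convex} with $m=1$, because $H=H(I-\Phi_1)+JCA_1^{-1}(I-T_1)$ and $\|Fy\|\le\|T_1y\|$.
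\end{rem}

\section{Optimality and counterexamples}\label{sec:6}

\subsection{The rates}\label{sec:6.1}

Let $q\ge2$ and $1/p+1/q=1$. On $\mathbb C^2$ with the $\ell^p$-norm consider
\[
A_k^\pm=\begin{pmatrix}k&0\\ \mp\mu_k&1\end{pmatrix},\qquad\mu_k=\tfrac12k^{1/p},\qquad k=2,3,\dots
\]
The numerical range of $A_k^\pm$ consists of the numbers $k|x_1|^p+|x_2|^p\mp\mu_kx_1\bar x_2|x_2|^{p-2}$ with $\|x\|=1$. By Young's inequality it lies in the sector $|\arg z|\le\pi/6$. So $A_k^\pm\in\cH(\pi/3)$ by the Lumer--Phillips theorem. With $a=e^{-k\tau}$ and $b=e^{-\tau}$ one computes
\[
e^{-\tau A_k^-}e^{-\tau A_k^+}=\begin{pmatrix}a^2&0\\ \mu_k(b-a)^2/(k-1)&b^2\end{pmatrix}.
\]
The sum $A_k^++A_k^-=\mathrm{diag}(2k,2)$ is diagonal. Hence the Trotter error after $n$ steps is at least the off-diagonal entry
\begin{equation}\label{eq:low}
\frac{\mu_k(b-a)^2}{k-1}\sum_{i=0}^{n-1}a^{2i}b^{2(n-1-i)} .
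\end{equation}
Take $\tau=T/n$. For $k=2$ the quantity \eqref{eq:low} is at least a positive multiple of $1/n$. So the rate in Theorems \ref{thm:A} and \ref{thm:B}\,(ii) is optimal.

The operators $A_1=\bigoplus_kA_k^+$ and $A_2=\bigoplus_kA_k^-$ on $\ell^p$ satisfy (D), because the matrices $A_k^\pm(A_k^++A_k^-)^{-1}$ are uniformly bounded. For $k=n$, the term $i=0$ in \eqref{eq:low} is at least a positive multiple of $n^{-1/q}$. This completes the proof of Theorem \ref{thm:D}.

The rate $n^{-\beta}$, $\beta<1$, cannot be improved even for $X=\mathbb C$, where $U_n$ is the exponential of a Riemann sum (cf.\ \cite[\S4]{Survey}). Let $T=1$, $r_k=t_k$ and
\[
C(t)=1+\sum_{i\ge0}2^{-i\beta}\big(1+\cos(2^{i+1}\pi t)\big).
\]
This function is $\beta$-H\"older continuous. For $n=2^l$ its Riemann sum on $[0,1]$ exceeds its integral by $\sum_{i\ge l}2^{-i\beta}\ge n^{-\beta}$.

\subsection{The geometry of the space}

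\begin{lem}\label{lem:block}
For every $r\in(0,1)$ there are a finite-dimensional normed space $Y$ and operators $A,B\in\cH(\pi/6)$ on $Y$ with the following properties:
\begin{itemize}
\item[\rm(i)] $\|A\|,\|B\|\le4$ and $\|(A+B)^{-1}\|\le8$;
\item[\rm(ii)] the limits $P_A=\lim_{t\to\infty}e^{-tA}$ and $P_B=\lim_{t\to\infty}e^{-tB}$ exist, and $r^2$ is an eigenvalue of $P_BP_A$.
\end{itemize}
\end{lem}

\begin{proof}
On the closed unit disc, $|r(1-\xi)/(1-r\xi)|\le2r/(1+r)<1$. So for large $d$ the polynomial $a(\xi)=r(1-\xi)\sum_{k=0}^{d-1}(r\xi)^k$ has supremum norm $1-\eta$ on the disc, with $\eta>0$. Note that $a(0)=r$ and $a(1)=0$. Let $Z$ be the space of polynomials of degree at most $d$ with this norm. Define
\[
\Pi f=f(1)\,a,\qquad (Ef)(\xi)=\lambda\,\xi f'(\xi),
\]
where $\lambda>0$ is so small that $\|E\|\le\eta/4$. Then $\Pi^2=0$ and $\|\Pi\|=1-\eta$. Moreover $(e^{-zE}f)(\xi)=f(e^{-\lambda z}\xi)$, so $e^{-zE}$ is a contraction for $\re z\ge0$.

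On $Y=Z\times Z$ put
\[
A(f,g)=(Ef,\ g-\Pi f),\qquad B(f,g)=(f-\Pi g,\ Eg).
\]
We equip $Y$ with the norm $\max\{p_1,p_2,p_3,p_4\}$, where
\[
p_1=\|f\|,\quad p_2=\|g\|,\quad p_3=\|\Pi f\|+\tfrac12\|g-\Pi f\|,\quad p_4=\|\Pi g\|+\tfrac12\|f-\Pi g\| .
\]
Exchanging $f$ and $g$ is an isometry that exchanges $A$ and $B$. So it is enough to check contractivity for $A$.

Let $(f,g)$ lie in the unit ball and let $z=he^{i\varphi}$ with $|\varphi|\le\pi/6$. For small $h>0$ we have $\nu:=1-|1-z|\ge\frac34h$. Put
\[
(\tilde f,\tilde g)=(I-zA)(f,g)=\big(f-zEf,\ \Pi f+(1-z)(g-\Pi f)\big),
\]
and let $\tilde p_1,\dots,\tilde p_4$ be the four seminorms of this vector. First, $\tilde p_1\le\|e^{-zE}f\|+O(h^2)\le1+O(h^2)$. Next, $\tilde g$ is a convex combination of $g$ and $\Pi f+(1-e^{i\varphi}\cos\varphi)(g-\Pi f)$. As $|1-e^{i\varphi}\cos\varphi|=|\sin\varphi|\le\frac12$, we get $\tilde p_2\le\max\{p_2,p_3\}\le1$. Finally,
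\begin{gather*}
\Pi\tilde f=\Pi f-z\Pi Ef,\qquad \tilde g-\Pi\tilde f=(1-z)(g-\Pi f)+z\Pi Ef,\\
\Pi\tilde g=(1-z)\Pi g,\qquad \tilde f-\Pi\tilde g=(1-z)(f-\Pi g)+z(f-Ef).
\end{gather*}
Therefore
\[
\tilde p_3\le(1-\nu)p_3+\nu\|\Pi f\|+\tfrac38\eta h\le1-\nu\eta+\tfrac38\eta h\le1,\qquad
\tilde p_4\le(1-\nu)p_4+\tfrac58h\le1 .
\]
We have shown that $\|I-zA\|\le1+O(|z|^2)$ as $z\to0$ in $\Sigma_{\pi/6}$. Hence $\|e^{-zA}\|=\lim_n\|(I-zA/n)^n\|\le1$ on this sector.

(i) The norm of $Y$ lies between $\max\{p_1,p_2\}$ and twice that quantity. In the norm $\max\{p_1,p_2\}$ we have $\|A\|,\|B\|\le2$. Also $A+B=I-\mathcal N+E\oplus E$, where $\mathcal N(f,g)=(\Pi g,\Pi f)$. Since $\mathcal N^2=0$, we have $\|(I-\mathcal N)^{-1}\|\le2$. As $\|E\|\le\frac14$, this gives $\|(A+B)^{-1}\|\le4$ in that norm, and (i) follows.

(ii) Solving $\dot f=-Ef$, $\dot g=\Pi f-g$, we find $P_A(f,g)=f(0)\,(1,a)$. Likewise $P_B(f,g)=g(0)\,(a,1)$. Thus $P_BP_A(a,1)=r^2(a,1)$.
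\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Choose $r_i\uparrow1$, and let $Y^{(i)},A^{(i)},B^{(i)}$ be given by Lemma \ref{lem:block}. Let $X$ be the $\ell^2$-sum of the spaces $Y^{(i)}$ over all pairs $(i,k)\in\N^2$. It is separable and reflexive. Put
\[
A_1=\bigoplus_{i,k}kA^{(i)},\qquad A_2=\bigoplus_{i,k}kB^{(i)},\qquad C=\bigoplus_{i,k}k\,(A^{(i)}+B^{(i)}),
\]
each with its maximal domain. By \S\ref{sec:2.1}, $A^{(i)}+B^{(i)}\in\cH(\pi/6)$. So all three operators belong to $\cH(\pi/6)$, and the bounds in Lemma \ref{lem:block}\,(i) give (D) and (D$^*$).

The eigenvalues of $A^{(i)}+B^{(i)}$ are non-zero and lie in the sector $|\arg z|\le\pi/3$, so they have positive real part. Fix $t>0$, $n$ and $i$, and let $k\to\infty$. The block $(i,k)$ of $F(t/n)^n-e^{-tC}$ then converges to $(P_{B^{(i)}}P_{A^{(i)}})^n$, whose norm is at least $r_i^{2n}$. Now let $i\to\infty$.
\end{proof}

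\section{Examples: diffusion equations with time-dependent coefficients}\label{sec:7}

Let $X=L^p(\R^d)$, $1<p<\infty$, and $\beta\in(0,1]$. In both examples the factors are symmetric sub-Markovian semigroups, so their generators lie in a common class $\cH(\theta)$.

We use the following observation. Suppose that the operators $A_j(t)$ are formally symmetric and that (D) holds both in $L^p$ and in the dual space $L^{p'}$. The realisation of $C(t)$ in $L^{p'}$ is then a restriction of $C(t)^*$. Both are generators, so they coincide and (D$^*$) holds. Suppose also that, in both spaces, $C(t)$ is invertible with a fixed domain $\mathcal D$ and the maps $t\mapsto A_j(t)\in\cB(\mathcal D,X)$ are $\beta$-H\"older continuous. Then $C(t)^{-1}\in\cB(X,\mathcal D)$ is bounded on $[0,T]$, by compactness, and $\beta$-H\"older continuous. This gives (A1), (A2) and the first two requirements of (A3).

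\begin{thm}[Growing potentials]
Let $V(t,x)=a(t,x)V_0(x)$, where $V_0$ is a positive polynomial, $a\in C^{0,\beta}([0,T],L^\infty(\R^d))$ and $a\ge a_0>0$. Let $U$ be the propagator of $\dot u=\Delta u-V(t,\cdot)u$, and let $U_n$ be the product \eqref{eq:Un} with $F_k=e^{-\tau V(r_k,\cdot)}e^{\tau\Delta}$. Then
\[
\sup_{0\le s<t\le T}\|U_n(t,s)-U(t,s)\|_{\cB(L^p)}=O(n^{-\beta}).
\]
\end{thm}

\begin{proof}
After a shift we may take $A_1=I-\Delta$ and $A_2(t)=V(t,\cdot)$. The potential is comparable to a positive polynomial, so it belongs to the reverse H\"older class $B_p$ for every $p$. For potentials in $B_p$, the operator $-\Delta+V$ is $m$-accretive in $L^p$ on the domain $W^{2,p}\cap\dom(V)$ \cite[Corollary 1.3]{AB}. So the observation applies with $\mathcal D=W^{2,p}\cap\dom(V_0)$. The last requirement of (A3) follows from $|e^{-\tau V(t,x)}-e^{-\tau V(s,x)}|\le|a(t,x)-a(s,x)|/a_0$. Now apply Theorem \ref{thm:B}.
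\end{proof}

Here $V$ need not be continuous in $x$, and it is not $\Delta$-bounded unless $V_0$ is constant. In the second example all factors have the same order.

\begin{thm}[Dimension splitting]
Let $a_j\in C^{0,\beta}([0,T],W^{1,\infty}(\R^d))$ and $a_j\ge a_0>0$ for $j=1,\dots,d$. Let $U$ be the propagator of $\dot u=\sum_j\partial_j(a_j\partial_ju)$, and let $U_n$ be the product \eqref{eq:Un} formed with the one-dimensional operators $-\partial_ja_j(t,\cdot)\partial_j$. Then
\[
\sup_{0\le s<t\le T}\|U_n(t,s)-U(t,s)\|_{\cB(L^p)}=O(n^{-\beta}).
\]
\end{thm}

\begin{proof}
Take $A_j(t)=I-\partial_ja_j(t,\cdot)\partial_j$, acting on each line parallel to the $j$-th axis. Its domain is $\mathcal D_j=\{u\in L^p:\partial_j^2u\in L^p\}$. By elliptic $L^p$-theory \cite[Section 3.1]{Lunardi}, $\bigcap_j\mathcal D_j=W^{2,p}$ and $C(t)$ is a generator on this domain. So the observation applies. The map $t\mapsto A_j(t)\in\cB(\mathcal D_j,X)$ is $\beta$-H\"older continuous. Hence
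\[
\|(\lambda+A_j(t))^{-1}-(\lambda+A_j(s))^{-1}\|\le c\,|t-s|^\beta/|\lambda|,\qquad|\arg\lambda|\le(\pi+\theta)/2 .
\]
The Cauchy integral for the semigroup, with a contour passing the origin at distance $1/\tau$, gives the last requirement of (A3). Now apply Theorem \ref{thm:B}.
\end{proof}

\section{Appendix}

The following estimate is of a standard type. We include a proof in order to have the dependence on $t-s$ that is used in \eqref{eq:f}.

\begin{lem}\label{lem:app}
Assume {\rm(A1)} and {\rm(A2)} with $\beta=1$. Let $\|x\|=1$, $h=t-s$, $v(r)=U(r,s)x$ and $f(r)=C(r)v(r)$. Then
\[
\|f(b)-f(a)\|\le\frac ch\Big(\frac{b-a}h\Big)^{1/2},\qquad s+h/3\le a<b\le t .
\]
\end{lem}

\begin{proof}
Put $d=b-a$, $\rho=\frac16\sqrt{dh}$ and $r_0=a-\rho\ge s+h/6$. For $r\in\{a,b\}$,
\[
v(r)=e^{-(r-r_0)C(r)}v(r_0)+\int_{r_0}^re^{-(r-\sigma)C(r)}\big(C(r)-C(\sigma)\big)v(\sigma)\,d\sigma .
\]
By (A2) and \eqref{eq:ST}, $\|(C(r)-C(\sigma))v(\sigma)\|\le c(r-\sigma)/h$. Hence
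\[
\|f(r)-C(r)e^{-(r-r_0)C(r)}v(r_0)\|\le c\,(\rho+d)/h .
\]
Next,
\[
\|(e^{-(\rho+d)C(b)}-e^{-\rho C(b)})C(b)v(r_0)\|\le \frac{c\,d}{\rho h}.
\]
Finally, $\|(\lambda+C(b))^{-1}-(\lambda+C(a))^{-1}\|\le c\,d/|\lambda|$ on the rays $|\arg\lambda|=\pi/2+\theta'$, for a small fixed $\theta'>0$. The Cauchy integral along these rays gives
\[
\|C(b)e^{-\rho C(b)}-C(a)e^{-\rho C(a)}\|\le c\,d/\rho .
\]
Adding these estimates, we get $\|f(b)-f(a)\|\le c(1+1/h)\sqrt{d/h}$. Since $h\le T$, the lemma follows.
\end{proof}

\end{document}
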